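\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Zero-free neighbourhoods for the Archimedean zeta functions of log Fano curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\mathbb P^1,D)$ be a log Fano curve whose log anticanonical bundle carries a semipositive metric, and let $Z_N(\beta)$ be the associated Archimedean zeta functions. Berman's zero-free hypothesis asks for a complex neighbourhood of $]-1,0]$, independent of $N$, in which they do not vanish. We prove it for every K-stable log Fano curve, with any number of marked points. The result also covers $\beta=-1$, all $\beta>0$, complex variations of the coefficients of $D$, and unstable curves down to their convergence threshold. In this neighbourhood, $Z_N$ is shown to be equivalent to $e^{-NF}A$, where $F$ continues the mean field free energy and $A$ is the inverse square root of a regularized determinant.
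\medskip

Soit $(\mathbb P^1,D)$ une courbe log Fano dont le fibr\'e log anticanonique porte une m\'etrique semi-positive, et soient $Z_N(\beta)$ les fonctions z\^eta archim\'ediennes associ\'ees. L'hypoth\`ese de non-annulation de Berman demande un voisinage complexe de $]-1,0]$, ind\'ependant de $N$, o\`u elles n'ont pas de z\'ero. Nous l'\'etablissons pour toute courbe log Fano K-stable, quel que soit le nombre de points marqu\'es, et nous donnons un \'equivalent de $Z_N$ dans ce voisinage.
\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification: 32Q20, 82B21, 11S40, 33C70}

\section*{Introduction}

Let $(X,D)$ be a log Fano pair, and let $L=-(K_X+D)$ be endowed with a metric, which determines a measure $dV$ on $X$. If $\det S^{(k)}$ is the Slater determinant of a basis of the $N$-dimensional space $H^0(X,kL)$, the integrals
\[
Z_N(\beta)=\int_{X^N}\Vert\det S^{(k)}\Vert^{2\beta/k}\,dV^{\otimes N}
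\]
are Archimedean zeta functions. They are the partition functions in Berman's probabilistic construction of K\"ahler--Einstein metrics, the canonical value of the parameter being $\beta=-1$. In \cite{ber}, Berman put forward, for stable pairs, the \emph{zero-free hypothesis}: the functions $Z_N$ do not vanish in a complex neighbourhood of $]-1,0]$ which is independent of $N$. This is the Yang--Lee form \cite{yl} of the absence of phase transition. In the present paper, we prove the hypothesis in complex dimension one (Theorem \ref{main} and Corollary \ref{hyp}), and we determine the asymptotic behaviour of $Z_N$ in that neighbourhood. Our method uses the product formula for the Vandermonde determinant, and it leaves the higher dimensional case open.

For curves and \emph{real} $\beta$, the limit of $N^{-1}\log Z_N$ is known (see \cite{clmp}, \cite{kie} for point vortices and \cite{ber} for log Fano curves), and Gaussian fluctuations of mean field systems were studied in \cite{bb}, \cite{bg}. Such results do not locate the zeros, since for non real $\beta$ the integral is in general exponentially smaller than the integral of the modulus. To our knowledge, the zero-free statements available for curves, discussed in \cite{ber}, rest on the evaluation of the complex Selberg integral as a product of Gamma functions (\cite{df}, \cite{aom}), which is confined to three marked points. We use no closed formula. We continue the solution of the mean field equation into a complex measure, and prove that $Z_N$, divided by the corresponding exponential, is bounded uniformly in $N$. The quotient is at least $1$ on the real axis, so Cauchy's inequality keeps its zeros away. For probability measures and real kernels, bounds of this type are due to Jabin and Wang \cite{jw} (small kernels) and to Grotto and Romito \cite{gr} (vortices at positive temperature, by a Gaussian representation). Here the measure is complex, and the kernel is singular, attractive and not small.

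Notation is fixed in section 1. In section 2, we show that the solution of the mean field equation satisfies an Onofri inequality with a constant strictly better than the critical one, and depends holomorphically on the parameters. Section 3 treats small interactions with respect to complex measures. In section 4, the smallness condition is removed by means of the Onofri inequality. The results on $Z_N$ are deduced in section 5.

\section{The geometric setting}

Identify $\mathbb P^1$ with the unit sphere $S\subset\mathbb R^3$. Let $\sigma$ be the area measure normalized to have mass $1$, and $\Delta$ the Laplacian. Set
\[
g(x,y)=-\log(1-x\cdot y),\qquad U^\nu(x)=\int g(x,y)\,d\nu(y),\qquad E(\nu)=\int U^\nu d\nu\ .
\]
If $\nu=f\sigma$ with $f\in L^p(\sigma)$, $p>1$, then $U^\nu\in W^{2,p}$ and $-\Delta U^\nu=f-\nu(S)$. In particular $f\mapsto U^{f\sigma}$ is compact from $L^p(\sigma)$ to $\mathcal C(S)$. Let $\mathcal H$ be the real Hilbert space $H^1(S)/\mathbb R$, with norm $\Vert u\Vert^2=\int\vert\nabla u\vert^2d\sigma$. If $\nu$ is moreover real and of mass $0$, then $E(\nu)=\Vert U^\nu\Vert^2$.

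A log Fano curve is given by a divisor $D=\sum_{j=1}^\ell w_jp_j$, where $\ell\geq0$, the points $p_j\in S$ are distinct, $0<w_j<1$, and the degree of $L$,
\[
v=2-\sum_jw_j\ ,
\]
is positive. A smooth metric on $L$ is the $v$-th power of the Fubini--Study metric multiplied by $e^{-\varphi}$, where $\varphi$ is a smooth real function. Its curvature is $(v+\Delta\varphi)\sigma$ and its measure is $dV=e^{-\varphi}dm_w$, where
\[
dm_w(x)=\prod_j(1-x\cdot p_j)^{-w_j}\,d\sigma(x)\ .
\]
The points $p_j$ and the function $\varphi$ are fixed once and for all. Throughout the paper,
\[
n=N-1,\qquad\tau=\beta v\ .
\]
For $k=n/v$, the bundle $kL$ is $\mathcal O(n)$ and $\det S^{(k)}$ is the Vandermonde determinant. Hence, up to an exponential factor without zeros,
\begin{equation}\label{Z}
Z_N(\beta,w)=\int_{S^N}\exp\Big(-\frac\tau n\sum_{i<j}g(x_i,x_j)\Big)\prod_{i=1}^Ne^{-(1+\beta)\varphi(x_i)}\,dm_w(x_i)\ .
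\end{equation}
We take \eqref{Z} as the definition, for complex $\beta$ and $w$ as well.

For real $w$, let $b_*=2(1-\max_jw_j)$, with $b_*=2$ if $\ell=0$, and let $\delta=b_*/v$. The curve is K-stable when $\delta>1$. This means that $\ell\geq1$ and that each weight is less than the sum of the others, and it forces $\ell\geq3$. A real point $(\beta,w)$ is said to be \emph{admissible} if
\[
0<w_j<1,\qquad v>0,\qquad v+\Delta\varphi\geq0,\qquad\beta\geq-1,\qquad\beta>-\delta\ .
\]
The last condition cannot be dropped. Indeed, for $\tau<0$, the configurations lying within distance $r$ of a point of maximal weight contribute at least $c_Nr^{N(\tau+b_*)}$ to \eqref{Z}, so the integral diverges for $\beta\leq-\delta$. On the other hand, H\"older's inequality near each $p_j$ gives
\begin{equation}\label{expint}
\sup_x\int e^{bg(x,y)/2}\,dm_w(y)<\infty\qquad\text{for }0<b<b_*\ .
\end{equation}

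The following convexity estimate is classical for vortex systems (cf.\ \cite{clmp}, \cite{kie}).

\begin{lemma}\label{jensen}
Let $\nu$ be a positive measure, $V\geq0$ a symmetric kernel, and $2\leq m\leq N$. Then
\[
\int\exp\Big(\frac1n\sum_{i<j\leq m}V(x_i,x_j)\Big)d\nu^{\otimes m}\leq\Big(\sup_x\int e^{NV(x,y)/2n}\,d\nu(y)\Big)^m .
\]
\end{lemma}

\begin{proof}
The exponent is at most the mean over $i$ of $\frac N{2n}\sum_{j\neq i}V(x_i,x_j)$. Use the convexity of the exponential. In the $i$-th term, integrate the variables $x_j$, $j\neq i$, first, and note that $\nu(S)$ is at most the supremum.
\end{proof}

By \eqref{expint} and Lemma \ref{jensen}, each admissible point has a complex neighbourhood on which, for all large $N$, the integral \eqref{Z} converges absolutely and is holomorphic. Another consequence of \eqref{expint} is the subcritical form of Troyanov's inequality \cite{tro}.

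\begin{proposition}\label{troy}
For $0<b<b_*$, there is a constant $C$ such that, for all real $u\in H^1(S)$,
\[
\log\int e^u\,dm_w\leq\int u\,d\sigma+\frac{\Vert u\Vert^2}{2b}+C\ .
\]
\end{proposition}

\begin{proof}
We may assume that $u$ is smooth. Let $\nu$ be the probability measure proportional to $e^um_w$, and let $\Ent\nu=\int\log(d\nu/dm_w)\,d\nu$. By Jensen's inequality and \eqref{expint}, $\frac b2U^\nu(x)\leq\Ent\nu+C$ for all $x$, so $\frac b2E(\nu)\leq\Ent\nu+C$. Now $\log\int e^udm_w=\int u\,d\nu-\Ent\nu$, and
\[
\int u\,d(\nu-\sigma)\leq\frac{\Vert u\Vert^2}{2b}+\frac b2E(\nu-\sigma)=\frac{\Vert u\Vert^2}{2b}+\frac b2\big(E(\nu)-E(\sigma)\big)\ .\qedhere
\]
\end{proof}

Let $S'=S\setminus\{p_1,\dots,p_\ell\}$. A probability measure $\mu=f\sigma$ is called \emph{conical} if $\mu=e^\psi m_w$, where $\psi$ is real, continuous on $S$ and smooth on $S'$. For such a measure, set
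\[
\Lambda(u)=\log\int e^ud\mu-\int u\,d\mu,\qquad u\in\mathcal H\ .
\]
Apply Proposition \ref{troy} to the multiples of $u$ and use Rellich's theorem. It follows in the usual way that $\Lambda$ is smooth and weakly sequentially continuous on $\mathcal H$, that its gradient is a compact map, and that
\begin{equation}\label{coerc}
\Lambda(u)\leq\frac{\Vert u\Vert^2}{2b}+C_b\qquad\text{for }0<b<b_*\ .
\end{equation}
The round metric multiplied by $f$ is a metric $\gamma$ on $S'$, whose curvature $K$ is given by $2Kf=2-\Delta\log f$. We denote by $\lambda_1\leq\lambda_2\leq\dots$ the nonzero eigenvalues of the problem $-\Delta h=\lambda fh$, $h\in H^1(S)$.

\section{The mean field equation and an Onofri inequality}

The mean field equation attached to \eqref{Z} is
\begin{equation}\label{mf}
\mu=\frac1z\,e^{-\tau U^\mu-(1+\beta)\varphi}\,m_w,\qquad z=\int e^{-\tau U^\mu-(1+\beta)\varphi}\,dm_w\ .
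\end{equation}

\begin{proposition}\label{exist}
If $(\beta,w)$ is admissible, then \eqref{mf} has a conical solution $\mu=f\sigma$. Its curvature satisfies
\begin{equation}\label{curv}
2K=-\tau+(1+\beta)\,\frac{v+\Delta\varphi}f\qquad\text{on }S'\ .
\end{equation}
\end{proposition}

\begin{proof}
For $\tau=0$, the equation defines $\mu$. Otherwise, consider on $\mathcal H$ the functional
\[
\frac{\Vert u\Vert^2}{2\vert\tau\vert}+\frac\tau{\vert\tau\vert}\Big(\log\int e^{u-(1+\beta)\varphi}\,dm_w-\int u\,d\sigma\Big)\ .
\]
It is weakly lower semicontinuous. It is coercive by Jensen's inequality if $\tau>0$, and by Proposition \ref{troy} if $-b_*<\tau<0$. Let $u$ be a minimizer, and let $\mu=f\sigma$ be the probability measure proportional to $e^{u-(1+\beta)\varphi}m_w$. The Euler equation is $\Delta u=\tau(f-1)$, which gives \eqref{mf}. As $f\in L^p$ for some $p>1$, the function $u$ is continuous, and it is smooth on $S'$. Finally, $\Delta\log f=\tau(f-1)-(1+\beta)\Delta\varphi+\sum w_j$ on $S'$, which gives \eqref{curv}.
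\end{proof}

For $b>0$, say that a conical measure satisfies $(K_b)$ if $2K\geq b$ on $S'$, and either the inequality is strict somewhere or $\ell\geq3$. By \eqref{curv}, the solution satisfies $(K_{-\tau})$ whenever $\tau<0$: either $\beta>-1$ and $v+\Delta\varphi$ is positive somewhere, or $\beta=-1$ and $\delta>1$.

The next statement is a conical version of the Lichnerowicz estimate. For constant curvature, compare \cite{lt}.

\begin{proposition}\label{lich}
If $\mu$ satisfies $(K_b)$, then $\lambda_1>b$.
\end{proposition}

\begin{proof}
Let $h$ be a real eigenfunction with eigenvalue $0<\lambda\leq b$. It is continuous on $S$ and smooth on $S'$, and it differs from $\lambda U^{h\mu}$ by a constant. Hence
\[
\vert\nabla h(x)\vert\leq C\int\vert x-y\vert^{-1}f(y)\,d\sigma(y)\ .
\]
At distance $r$ from $p_j$, this is $O(r^{-a})$ for every $a>\max(0,2w_j-1)$, so it is $o(r^{-w_j})$. Consequently $\vert\nabla h\vert_\gamma=f^{-1/2}\vert\nabla h\vert$ is bounded and tends to $0$ at each $p_j$.

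In the rest of the proof, gradients, norms and integrals refer to $\gamma$. The trace-free part $B$ of the Hessian of $h$ satisfies $\operatorname{div}B=(K-\frac\lambda2)\nabla h$. For $\chi\in\mathcal C^\infty_c(S')$, an integration by parts and the Cauchy--Schwarz inequality give
\[
\frac12\int\chi^2\vert B\vert^2+\int\chi^2\Big(K-\frac\lambda2\Big)\vert\nabla h\vert^2\leq2\int\vert\nabla\chi\vert^2\vert\nabla h\vert^2\ .
\]
Points have zero capacity and the Dirichlet integral is conformally invariant. So we may let $\chi$ tend to $1$ with $\int\vert\nabla\chi\vert^2\to0$, and we obtain $B=0$ and $(2K-\lambda)\nabla h=0$. Thus $\nabla h$ is a conformal vector field on $S'$, and its round length tends to $0$ at the points $p_j$. It extends to a nonzero holomorphic vector field on $\mathbb P^1$, which vanishes at these points and on the open set where $2K>b$. Such a field has at most two zeros, contrary to $(K_b)$.
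\end{proof}

For $b>0$, a probability measure $\mu$ on $S$ is said to be \emph{of type $b$} if
\begin{equation}\label{typea}
\sup_x\int e^{bg(x,y)/2}\,d\mu(y)<\infty
\end{equation}
and if, for all smooth real $u$, it satisfies the Onofri inequality (cf.\ \cite{ono})
\begin{equation}\label{typeb}
\log\int e^ud\mu\leq\int u\,d\mu+\frac{\Vert u\Vert^2}{2b}\ .
\end{equation}

\begin{proposition}\label{onofri}
Let $(\beta,w)$ be admissible. The measure $\mu$ of Proposition \ref{exist} is of type $b$ for some $b>\max(0,-\tau)$.
\end{proposition}

\begin{proof}
Condition \eqref{typea} holds for all $b<b_*$, so only \eqref{typeb} is in question. As $\Lambda$ vanishes to second order at $0$, \eqref{coerc} implies $\Lambda(u)\leq C\Vert u\Vert^2$ on $\mathcal H$. This settles the case $\tau\geq0$.

Assume that $b_0=-\tau>0$, and let $I(u)=\Vert u\Vert^2/2b_0-\Lambda(u)$. As in the uniqueness theorem of Bando and Mabuchi \cite{bm}, the point is that the curvature bound passes to every critical point. Let $u$ be critical for $I$, and let $\mu_u=f_u\sigma$ be the probability measure proportional to $e^u\mu$. Then $-\Delta u=b_0(f_u-f)$. Hence $\mu_u$ is conical, and its curvature $K_u$ satisfies
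\[
(2K_u-b_0)f_u=(2K-b_0)f\ .
\]
So $\mu_u$ satisfies $(K_{b_0})$. By Proposition \ref{lich}, the Hessian of $I$ at $u$, namely $h\mapsto\Vert h\Vert^2/b_0-\Var_{\mu_u}h$, is bounded below by a positive multiple of $\Vert h\Vert^2$. Every critical point is therefore a nondegenerate local minimum.

Since $b_0<b_*$, \eqref{coerc} gives $I(u)\geq c\Vert u\Vert^2-C$ with $c>0$. The orbits of the negative gradient flow of $I$ are thus bounded and defined for all positive times. On each of them there is a sequence along which $\nabla I\to0$. By compactness of $\nabla\Lambda$, a subsequence converges to a critical point, which then attracts the orbit. The basins of attraction are open and disjoint, and they cover $\mathcal H$. Hence $0$ is the only critical point, and $I>0$ elsewhere.

Suppose that $I(u_k)/\Vert u_k\Vert^2\to0$ for some sequence $u_k\neq0$. This sequence is bounded, so $I(u_k)\to0$, and its only weak limit point is $0$. Then $\Lambda(u_k)\to0$, so $\Vert u_k\Vert\to0$, which contradicts the nondegeneracy at $0$. Thus $I(u)\geq c'\Vert u\Vert^2$ for some $c'>0$, which is \eqref{typeb} for some $b>b_0$.
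\end{proof}

\noindent
{\bf Remark.} The conical solution of \eqref{mf} at an admissible point is unique. For $\tau<0$, a second solution would give a nonzero critical point of $I$. For $\tau>0$, the functional used for Proposition \ref{exist} is strictly convex.

\begin{proposition}\label{family}
Let $(\beta^0,w^0)$ be admissible, and let $\mu$ be the corresponding solution. For $(\beta,w)$ near $(\beta^0,w^0)$ in $\mathbb C^{1+\ell}$, equation \eqref{mf} has a solution $\mu_{\beta,w}$, which is a complex measure of mass $1$. The number $z\neq0$ and the energy $E(\mu_{\beta,w})$ are holomorphic in $(\beta,w)$, and $\mu_{\beta,w}$ is conical for real $(\beta,w)$. For each $s<\infty$, the density $d\mu_{\beta,w}/d\mu$ tends to $1$ in $L^s(\mu)$ as $(\beta,w)\to(\beta^0,w^0)$.
\end{proposition}

\begin{proof}
Let $\tau_0$ be the value of $\tau$ at $(\beta^0,w^0)$, and let $u_0=-\tau_0U^\mu$. For a complex function $u\in\mathcal C(S)$ near $u_0$, let $\nu(u,\beta,w)$ be the measure $e^{u-(1+\beta)\varphi}m_w$ divided by its mass. Its density depends holomorphically on $(u,\beta,w)$, with values in $L^p(\sigma)$ for some $p>1$. We must solve $u+\tau U^{\nu(u,\beta,w)}=0$ in $\mathcal C(S)$.

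The differential in $u$ at the base point is $h\mapsto h+\tau_0U^{h_0\mu}$, where $h_0=h-\int h\,d\mu$. It is a compact perturbation of the identity. If $h$ is in its kernel, then $-\Delta h_0=-\tau_0fh_0$. As $-\tau_0<\lambda_1$ by Proposition \ref{lich}, we get $h_0=0$ and then $h=0$. The implicit function theorem gives a holomorphic solution $u$, which is real for real parameters. The density in question is a uniformly convergent factor, with limit $1$, times $\prod_j(1-x\cdot p_j)^{w_j^0-w_j}$. The last assertion follows by dominated convergence.
\end{proof}

\section{Small interactions with respect to a complex measure}

In the next estimate, the total variation of $\nu$ may exceed $1$, but it is not raised to the power $N$.

\begin{proposition}\label{small}
Let $p,q\in\,]1,\infty[$ be conjugate exponents, $\nu$ a complex measure of mass $1$, $W$ a symmetric complex kernel, and $V=(\Re W)_+$. Assume that, for all $x$,
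\[
\int e^{pNV(x,y)/2n}\,d\vert\nu\vert(y)\leq A,\qquad\int\vert W(x,y)\vert^{2q}\,d\vert\nu\vert(y)\leq\omega^{2q},
\]
where $4eA\omega\leq1$. Let $\alpha=\sup_x\vert\int W(x,y)\,d\nu(y)\vert$ and $c=\iint W\,d\nu\,d\nu$. Then
\[
\Big\vert\int\exp\Big(\frac1n\sum_{i<j}W(x_i,x_j)\Big)d\nu^{\otimes N}\Big\vert\leq\exp\big(1+N\vert c\vert+400AN\alpha^2\big)\ .
\]
\end{proposition}

\begin{proof}
Notice that $A\geq\vert\nu\vert(S)\geq1$. For an edge $\mathsf e=\{i,j\}$, write $W_{\mathsf e}=W(x_i,x_j)$ and $f_{\mathsf e}=e^{W_{\mathsf e}/n}-1$. Expand $\prod(1+f_{\mathsf e})$ as a sum over graphs, and split each graph into connected components. An isolated vertex contributes $\nu(S)=1$. So the integral is the sum, over all families of disjoint subsets $J\subset\{1,\dots,N\}$ with $\vert J\vert\geq2$, of the products $\prod_J\zeta_{\vert J\vert}$, where
\[
\zeta_m=\int\sum_{\Gamma}\prod_{\mathsf e\in\Gamma}f_{\mathsf e}\;d\nu^{\otimes m}
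\]
and $\Gamma$ runs through the connected graphs on $\{1,\dots,m\}$. Forgetting that the subsets are disjoint, we bound its modulus by
\begin{equation}\label{poly}
\exp\sum_{m=2}^N\binom Nm\vert\zeta_m\vert\ .
\end{equation}

We use Penrose's resummation \cite{pen}, in the minimal spanning tree form of \cite{py}. Fix a total order on the edges. The connected graphs whose minimal spanning tree is $T$ are exactly the graphs between $T$ and $T\cup T'$, for a certain set of edges $T'$ disjoint from $T$. Their total contribution to the integrand is
\[
\prod_{\mathsf e\in T}f_{\mathsf e}\prod_{\mathsf e\in T'}e^{W_{\mathsf e}/n}=n^{1-m}\prod_{\mathsf e\in T}W_{\mathsf e}\int_{[0,1]^T}\exp\frac1n\Big(\sum_{\mathsf e\in T}s_{\mathsf e}W_{\mathsf e}+\sum_{\mathsf e\in T'}W_{\mathsf e}\Big)\,ds\ .
\]
Let $H=\sum\vert W_{\mathsf e}\vert$ and $H^+=\sum(\Re W_{\mathsf e})_+$, the sums being over all edges on $\{1,\dots,m\}$. The last integral differs from $1$ by at most $n^{-1}He^{H^+/n}$. Hence
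\[
\zeta_m=n^{1-m}\sum_T\int\prod_{\mathsf e\in T}W_{\mathsf e}\;d\nu^{\otimes m}+n^{-m}\sum_TR_T,\qquad\vert R_T\vert\leq\int\prod_{\mathsf e\in T}\vert W_{\mathsf e}\vert\;He^{H^+/n}\,d\vert\nu\vert^{\otimes m}.
\]

Apply H\"older's inequality to $R_T$, with exponents $2q,2q,p$. The first factor is estimated by integrating the leaves of $T$ one after another, and the third by Lemma \ref{jensen}. This gives
\[
\vert R_T\vert\leq A^{1/2q}\omega^{m-1}\cdot m^2A^{(m-1)/2q}\omega\cdot A^{m/p}\leq m^2(A\omega)^m\ .
\]
There are $m^{m-2}$ trees, and $\binom Nmm^mn^{-m}\leq(2e)^m$. So the terms $R_T$ contribute at most $\sum_{m\geq2}(2eA\omega)^m\leq1$ to the sum in \eqref{poly}.

The tree with $m=2$ contributes $N\vert c\vert/2$. A tree with $m\geq3$ has two non adjacent leaves. Integrate them first, against $\nu$, and the other vertices against $\vert\nu\vert$. As $\int\vert W(x,y)\vert\,d\vert\nu\vert(y)\leq A\omega$, the modulus of the result is at most $\alpha^2A(A\omega)^{m-3}$. Together, these trees contribute at most
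\[
nA\alpha^2\sum_{m\geq3}(2e)^m(A\omega)^{m-3}\leq2(2e)^3nA\alpha^2\leq400AN\alpha^2\ .\qedhere
\]
\end{proof}

\section{A uniform bound for the centered logarithmic kernel}

Given a complex measure $\nu$ of mass $1$ and a symmetric kernel $k$, define the \emph{centered} kernel
\[
k^\nu(x,y)=k(x,y)-\int k(x,\cdot)\,d\nu-\int k(\cdot,y)\,d\nu+\iint k\,d\nu\,d\nu\ .
\]
Its integral against $\nu$ in either variable is $0$. For $\tau\in\mathbb C$, let
\[
A_N(\tau,\nu)=\int_{S^N}\exp\Big(-\frac\tau n\sum_{i<j}g^\nu(x_i,x_j)\Big)\,d\nu^{\otimes N}\ .
\]
In this section, $\Vert\cdot\Vert_k$ is the norm of $L^k(\mu)$, and $f$ denotes a density with respect to $\mu$.

\begin{theorem}\label{bound}
Let $\mu$ be of type $b$, and let $\tau_0>-b$. There exist $s<\infty$, $\varepsilon>0$ and $N_0$ such that $A_N(\tau,\nu)$ is uniformly bounded for $N\geq N_0$, $\vert\tau-\tau_0\vert\leq\varepsilon$, and all complex measures $\nu=f\mu$ of mass $1$ with $\Vert f-1\Vert_s\leq\varepsilon$.
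\end{theorem}

\begin{proof}
Choose $b'$, $a'$ and $p\in\,]1,2]$ such that
\[
\max(0,-\tau_0)<b'<b,\qquad a:=b'/b<a'<1,\qquad p^3b'<b\ .
\]
Let $q$ be conjugate to $p$, and $s=2q\geq4$. Assume that $N/n\leq p$. Let $\theta$ be a square root of $-\tau$, so that $(\Re\theta)^2=(\vert\tau\vert-\Re\tau)/2$. There is $\kappa\in\,]0,1[$ such that, for all small $\varepsilon$,
\begin{equation}\label{kappa}
-\Re\tau\leq(\Re\theta)^2\leq\frac{1-\kappa}{1+\kappa}\,b'\ .
\end{equation}
We shall use a large integer $M$. The constants $C$ are independent of $M$, $\varepsilon$ and $N$, whereas the constants $C_M$ may depend on $M$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $M\to\infty$ and $\varepsilon\to0$, uniformly in all other variables.

\medskip\noindent
\emph{Splitting of the kernel.} Write $g=g_M+\rho_M$, where
\[
g_M(x,y)=\sum_{j=1}^M\frac{(x\cdot y)^j}j=Y(x)\cdot Y(y),\qquad\rho_M(x,y)=\int_0^{x\cdot y}\frac{\xi^M}{1-\xi}\,d\xi\ .
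\]
Here $Y(x)=(x^{\otimes j}/\sqrt j)_{j\leq M}$ takes its values in a Euclidean space $\mathbb R^r$, whose inner product is extended bilinearly to $\mathbb C^r$. We have
\[
-\frac1{M+1}\leq\rho_M\leq g_++\frac1{M+1}\ ,
\]
and $\rho_M\to0$ uniformly away from the diagonal. Set $W=-\tau\rho_M^\nu$ and $V=(\Re W)_+$. By \eqref{typea}, $\sup_x\Vert\rho_M(x,\cdot)\Vert_k=o(1)$ for each $k<\infty$. Hence $W=-\tau\rho_M+o(1)$ and $V\leq b'(\rho_M)_++o(1)$. As $p^2b'N/n\leq p^3b'<b$, another use of \eqref{typea} gives
\begin{equation}\label{rest}
\sup_x\Vert W(x,\cdot)\Vert_k=o(1)\quad(k<\infty),\qquad\sup_x\big\Vert e^{NV(x,\cdot)/2n}-1\big\Vert_{p^2}=o(1)\ .
\end{equation}
For $t\in\mathbb R^r$, let $u_t=t\cdot(Y-\int Y\,d\mu)$. The following estimate is uniform in $M$.

\begin{lemma}\label{subg}
For all $t\in\mathbb R^r$, $\displaystyle\int e^{u_t}d\mu\leq e^{\vert t\vert^2/2b}$.
\end{lemma}

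\begin{proof}
Let $\nu_0=-(\Delta u_t)\sigma$, a measure of mass $0$. The kernels $(x\cdot y)^j$ are positive semidefinite, so $\vert\int Y\,d\nu_0\vert^2\leq E(\nu_0)=\Vert u_t\Vert^2$. Hence $\Vert u_t\Vert^2=t\cdot\int Y\,d\nu_0\leq\vert t\vert\,\Vert u_t\Vert$. Now apply \eqref{typeb}.
\end{proof}

It follows that $\Vert u_t\Vert_2^2\leq\vert t\vert^2/b$ and $\Vert u_t\Vert_k\leq C\vert t\vert$ for each $k$. Moreover $e^{\vert u_t\vert}$ is bounded in each $L^k(\mu)$, uniformly in $M$, when $t$ is bounded. Let $Y^\nu=Y-\int Y\,d\nu$. Then
\[
t\cdot Y^\nu=u_t-c_t,\qquad c_t=\int u_t(f-1)\,d\mu,\qquad\vert c_t\vert\leq C\varepsilon\vert t\vert\ .
\]
As $\vert\int Y\,d\mu\vert^2=\iint g_M\,d\mu\,d\mu\leq C$, we also have $\vert\int Y\,d\nu\vert\leq C$.

\medskip\noindent
\emph{Gaussian representation.} Let $\mathbb E$ denote the expectation over a centered Gaussian vector $t\in\mathbb R^r$ with covariance $n^{-1}\mathrm{Id}$. Since $g_M^\nu(x,y)=Y^\nu(x)\cdot Y^\nu(y)$, the Hubbard--Stratonovich formula gives $A_N(\tau,\nu)=\mathbb E\,Q(t)$, where
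\[
Q(t)=\int\exp\Big(\sum_i\big(h_t+\tfrac1n\psi\big)(x_i)+\frac1n\sum_{i<j}W(x_i,x_j)\Big)\,d\nu^{\otimes N},
\]
\[
h_t=\theta\,t\cdot Y^\nu,\qquad\psi=\frac\tau2\,Y^\nu\cdot Y^\nu,\qquad\vert\psi\vert\leq C_M\ .
\]
Fubini's theorem applies by Lemma \ref{jensen}. We distinguish three ranges of $t$.

\medskip\noindent
\emph{Large $t$.} Let $X=\sum_i\Re(\theta Y^\nu(x_i))\in\mathbb R^r$. Then
\[
\vert X\vert^2\leq(1+\kappa)(\Re\theta)^2\Big\vert\sum_iY(x_i)\Big\vert^2+CN^2 .
\]
By \eqref{kappa},
\[
\mathbb E\,e^{\kappa n\vert t\vert^2/2+t\cdot X}=(1-\kappa)^{-r/2}\exp\frac{\vert X\vert^2}{2(1-\kappa)n}\leq C_M\exp\Big(\frac{b'}n\sum_{i<j}g_M(x_i,x_j)+CN\Big)\ .
\]
On the other hand, $\Re W\leq b'\rho_M+C$. Lemma \ref{jensen}, H\"older's inequality and \eqref{typea} yield
\[
\mathbb E\big(e^{\kappa n\vert t\vert^2/2}\vert Q(t)\vert\big)\leq C_Me^{CN}\int\exp\Big(\frac{b'}n\sum_{i<j}g_+(x_i,x_j)\Big)d\vert\nu\vert^{\otimes N}\leq C_Me^{CN}\ .
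\]
So there is a number $R\geq1$, independent of $M$ and $\varepsilon$, such that
\begin{equation}\label{large}
\mathbb E\big(\mathbf 1_{\vert t\vert>R}\,\vert Q(t)\vert\big)\leq C_M\ .
\end{equation}

\medskip\noindent
\emph{Small $t$.} As $\int h_t\,d\nu=0$, Taylor's formula gives, for $\vert t\vert\leq1$,
\[
\Big\vert\int e^{h_t}d\nu-1+\frac\tau2\Vert u_t\Vert_2^2\Big\vert\leq C(\varepsilon+\vert t\vert)\vert t\vert^2\ .
\]
Use \eqref{kappa} and the inequality $\vert1+\zeta\vert\leq\exp(\Re\zeta+\vert\zeta\vert^2/2)$. We find $\eta\in\,]0,1[$, independent of $M$, such that for $\vert t\vert\leq\eta$ and all small $\varepsilon$,
\[
\frac34\leq\Big\vert\int e^{h_t}d\nu\Big\vert\leq e^{a\vert t\vert^2/2}\ .
\]
The number $z_t=\int e^{h_t+\psi/n}d\nu$ differs from this integral by at most $C_M/N$. For $N$ large, depending on $M$, we thus have $\vert\psi\vert\leq n$, $\vert z_t\vert\geq\frac12$ and $\vert z_t\vert^N\leq C_Me^{aN\vert t\vert^2/2}$. Let $\nu_t=z_t^{-1}e^{h_t+\psi/n}\nu$. This measure has mass $1$, and
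\[
Q(t)=z_t^N\int\exp\Big(\frac1n\sum_{i<j}W(x_i,x_j)\Big)\,d\nu_t^{\otimes N}\ .
\]
By H\"older's inequality, $\Vert d\nu_t/d\mu\Vert_q\leq C$, and $\nu_t-\nu=k_t\mu$ with $\Vert k_t\Vert_2\leq C\vert t\vert+C_M/N$. The first bound and \eqref{rest} show that Proposition \ref{small} applies to $\nu_t$, with $A\leq C$ and $\omega=o(1)$. Since $W$ is centered with respect to $\nu$, we may replace $\nu_t$ by $k_t\mu$ in the definitions of $\alpha$ and $c$. Therefore
\[
\alpha\leq o(1)\Vert k_t\Vert_2,\qquad\vert c\vert\leq o(1)\Vert k_t\Vert_2^2\ ,
\]
and we conclude that
\begin{equation}\label{smallt}
\vert Q(t)\vert\leq C_M\exp\Big((a+o(1))\frac{N\vert t\vert^2}2\Big)\qquad\text{for }\vert t\vert\leq\eta\ .
\end{equation}

\medskip\noindent
\emph{Intermediate $t$.} Let $\eta\leq\vert t\vert\leq R$. Lemma \ref{jensen}, applied to the measure $e^{\Re h_t}\vert\nu\vert$, gives
\[
\vert Q(t)\vert\leq C_M\Big(\sup_x\int e^{\Re h_t}\,e^{NV(x,\cdot)/2n}\,\vert f\vert\,d\mu\Big)^N .
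\]
As $pq\leq s$, it follows from \eqref{rest} that $\Vert\,e^{NV(x,\cdot)/2n}\vert f\vert-1\Vert_p=o(1)$. The function $e^{\Re h_t}$ is bounded in $L^q(\mu)$. By Lemma \ref{subg} and \eqref{kappa}, its integral is at most $e^{a\vert t\vert^2/2}+o(1)$. So the supremum is at most $e^{a\vert t\vert^2/2}+o(1)$. As $\vert t\vert\geq\eta$, the bound \eqref{smallt} holds in this range too.

\medskip
Now fix $M$ large and $\varepsilon$ small, so that $a+o(1)\leq a'$ in \eqref{smallt}. For $N$ large,
\[
\mathbb E\big(\mathbf 1_{\vert t\vert\leq R}\,\vert Q(t)\vert\big)\leq C_M\,\mathbb E\,e^{a'N\vert t\vert^2/2}=C_M\Big(1-\frac{a'N}n\Big)^{-r/2},
\]
and the right-hand side is bounded. With \eqref{large}, this proves Theorem \ref{bound}.
\end{proof}

\section{Zeros and asymptotic behaviour of $Z_N$}

We return to the integrals \eqref{Z}, with the notation of Proposition \ref{family}.

\begin{theorem}\label{main}
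Let $(\beta^0,w^0)$ be admissible. There exist a polydisc $P\subset\mathbb C^{1+\ell}$ centered at this point, an integer $N_0$, and holomorphic functions $F$ and $A$ on $P$, with the following properties.
\medskip

$i)$ For all $N\geq N_0$, the integral $Z_N$ converges and has no zero in $P$.

$ii)$ The function $A$ has no zero, and $e^{NF}Z_N\to A$ uniformly on $P$.

$iii)$ At a real point $(\beta,w)$ of $P$, let $\mu=\mu_{\beta,w}$, and let $\lambda_j$ be the eigenvalues attached to this conical measure. Then
\[
F=\int\log\frac{d\mu}{dm_w}\,d\mu+(1+\beta)\int\varphi\,d\mu+\frac\tau2E(\mu),\qquad A=\prod_{j\geq1}\Big(\frac{e^{\tau/\lambda_j}}{1+\tau/\lambda_j}\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $\nu=\mu_{\beta,w}$, and let $z$ be as in \eqref{mf}. By the definition of the centered kernel,
\[
\frac1n\sum_{i<j}g(x_i,x_j)=\frac1n\sum_{i<j}g^\nu(x_i,x_j)+\sum_iU^\nu(x_i)-\frac N2E(\nu)\ .
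\]
Insert this in \eqref{Z} and use \eqref{mf}. We obtain the exact identity
\begin{equation}\label{factor}
Z_N(\beta,w)=e^{-NF}A_N(\tau,\mu_{\beta,w}),\qquad F=-\log z-\frac\tau2E(\mu_{\beta,w})\ .
\end{equation}
The function $F$ is holomorphic near $(\beta^0,w^0)$, the logarithm being chosen real at this point. At real points, \eqref{mf} shows that it has the value given in $iii)$.

By Propositions \ref{onofri} and \ref{family}, Theorem \ref{bound} applies. So the holomorphic functions $a_N=e^{NF}Z_N$, $N\geq N_0$, are uniformly bounded on a fixed polydisc. At its center, $\nu$ is a probability measure and $g^\nu$ has mean $0$, so $a_N\geq1$ there by Jensen's inequality. Cauchy's inequality bounds the derivatives of $a_N$ independently of $N$. Hence $\Re a_N\geq\frac12$ on a smaller polydisc $P$, for all $N\geq N_0$. This proves $i)$. We shrink $P$ so that $\vert\tau-\tau_0\vert\leq\varepsilon/2$ on it, with $\varepsilon$ as in Theorem \ref{bound}.

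Let $(\beta,w)\in P$ be real, and let $\mu=\mu_{\beta,w}$. The kernel $g^\mu$ is centered and square integrable, and its nonzero eigenvalues on $L^2(\mu)$ are the numbers $1/\lambda_j$. Let the $x_i$ be independent with law $\mu$. The limit theorem for degenerate $U$-statistics (\cite{ser}, section 5.5.2) states that
\[
\frac1n\sum_{i<j}g^\mu(x_i,x_j)\longrightarrow\frac12\sum_j\frac{\xi_j^2-1}{\lambda_j}
\]
in law, where the $\xi_j$ are independent standard Gaussian variables. By Theorem \ref{bound}, $A_N(c\tau,\mu)$ is bounded for some $c>1$. So the exponentials defining $A_N(\tau,\mu)$ are uniformly integrable. Their expectations converge to that of the limit, which is therefore finite and equal to the product in $iii)$.

Thus the bounded sequence $a_N$ converges at the real points of $P$, which form a set of uniqueness. By Montel's theorem, after shrinking $P$ once more, it converges uniformly to a holomorphic function $A$, and $\Re A\geq\frac12$.
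\end{proof}

Covering a compact set by finitely many polydiscs gives the zero-free hypothesis.

\begin{corollary}\label{hyp}
Let $(\mathbb P^1,D)$ be a log Fano curve, with a smooth semipositive metric on $L$. Let $J$ be a compact subset of $\{\beta\geq-1,\ \beta>-\delta\}$. There exist a neighbourhood $\Omega$ of $J$ in $\mathbb C$ and an integer $N_0$ such that $Z_N(\beta)\neq0$ for all $\beta\in\Omega$ and all $N\geq N_0$. If the curve is K-stable, one may take $J=[-1,0]$.
\end{corollary}

\noindent
{\bf Remark.} Any smaller value of $N$ for which \eqref{Z} converges near $J$ can be included by shrinking $\Omega$, since $Z_N$ is positive on $J$.
\medskip

At $\beta=-1$, the function $\varphi$ disappears from \eqref{Z}, and we may take $\varphi=0$. Under stereographic projection,
\[
1-x\cdot y=\frac{2\vert\zeta-\zeta'\vert^2}{(1+\vert\zeta\vert^2)(1+\vert\zeta'\vert^2)}\ ,
\]
and the powers of $1+\vert\zeta_i\vert^2$ cancel because $v+\sum w_j=2$. Hence Theorem \ref{main} also applies to Selberg integrals with any number of singular points.

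\begin{corollary}
Let $a_1,\dots,a_\ell\in\mathbb C$ be distinct, with $\ell\geq3$. Let $\mathcal K\subset\mathbb R^\ell$ be a compact set on which $0<w_j<1$, $\sum_jw_j<2$ and $w_j<\sum_{i\neq j}w_i$ for all $j$. There exists a neighbourhood of $\mathcal K$ in $\mathbb C^\ell$ in which, for all large $N$, the function
\[
w\longmapsto\int_{\mathbb C^N}\prod_{i<k}\vert\zeta_i-\zeta_k\vert^{-\frac{2(2-\sum w_j)}{N-1}}\prod_{i,j}\vert\zeta_i-a_j\vert^{-2w_j}\,d^2\zeta_1\dots d^2\zeta_N
\]
has no zero.
\end{corollary}

The round sphere without marked points gives an explicit example. In this case $\varphi=0$, $v=2$ and $\delta=1$. The solution of \eqref{mf} is $\sigma$, with $E(\sigma)=1-\log2$, and the eigenvalues are $l(l+1)$ with multiplicity $2l+1$. Theorem \ref{main} gives, locally uniformly in a complex neighbourhood of $]-1,+\infty[$,
\[
e^{N\beta(1-\log2)}Z_N(\beta)\longrightarrow\prod_{l\geq1}\left(\frac{\exp\frac{2\beta}{l(l+1)}}{1+\frac{2\beta}{l(l+1)}}\right)^{l+\frac12}.
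\]
As $\beta\to-1$, the factor $l=1$ grows like $(1+\beta)^{-3/2}$. It corresponds to the three conformal gradient fields of the sphere, which condition $(K_b)$ excludes for a K-stable curve.

\end{document}
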